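\documentclass[onecolumn,10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\inP}{\overset{\PP}{\rightarrow}}

\begin{document}

\title{Stable convergence of generalized stochastic integrals without
decoupling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peccati and Taqqu reduced the stable convergence of generalized adapted
stochastic integrals to the convergence in probability of random
L\'{e}vy-Khinchine exponents. Their argument combines a decoupling
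construction with a limit theorem of Xue for triangular arrays. We give a
short and self-contained proof of the full result. It rests on one inequality
for conditional expectations, proved by induction in a few lines. The
argument also gives an explicit error bound, and two of the original
assumptions can be relaxed.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem of
Peccati and Taqqu \cite[Theorem 7]{PT}. (The published version is
\cite{PTejp}; our numbering refers to the preprint.) That theorem is a
criterion for the stable convergence of adapted integrals with respect to
square integrable random fields with independent increments. The limit
theorems of \cite{PT} for multiple Poisson integrals and for Skorohod
integrals are derived from it.

\bigskip

The idea can be described as follows. One is given a random field
$X=\{X(h):h\in\HH\}$ over a Hilbert space, and an increasing family of
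projections $\pi_t$ along which $X$ has independent increments. These data
define a filtration $\F_t$ and an integral $J(u)$ of adapted $\HH$-valued
random variables $u$. Put $\chi(h)=\E[e^{iX(h)}]$. For deterministic $u$, the
mean of $e^{iJ(u)}$ is $\chi(u)$. For random $u$, the quantity $\chi(u)$ is
itself random, but the identity remains approximately true if $\chi(u)$ is
close to a non-zero value $z$ that is known before the integration begins.
More precisely, if $\pi_tu=0$ and $z$ is $\F_t$-measurable with $|z|\leq1$,
we shall see that
\begin{equation}
\E\Big[|z|\,\big|\E[e^{iJ(u)}\mid\F_t]-z\big|\Big]\leq 6\,\E|\chi(u)-z|.
\label{intro}
\end{equation}
The weight $|z|$ is what makes the proof short. With this weight, the
discrete form of (\ref{intro}) reproduces itself when the first time step is
removed, so it follows by induction. Since no denominator and no indicator
appears, both sides are Lipschitz in $u$, and the estimate extends at once
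from elementary to general integrands. Since $z$ may be random and
arbitrarily small, the limit theorem follows by substitution, without any
localization.

\bigskip

The proof in \cite{PT} goes through the \textquotedblleft principle of
conditioning\textquotedblright\ of Jakubowski \cite{Jak}, in the stable form
due to Xue \cite{Xue}. It approximates the integrals by a triangular array,
builds a second array from an independent copy of the field, and checks in an
enlarged filtration that the second array is decoupled and tangent to the
first. The hypotheses are then carried over to the arrays, Xue's theorem is
quoted, and its conclusions are carried back. The principle itself is
classically proved by dividing the exponential of a partial sum by a product
of conditional characteristic functions, stopping before this product becomes
small so as to obtain a bounded martingale, and showing that the stopping has
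a negligible effect. See \cite{JKM}, \cite{Jak}, \cite[Section 5.8]{KW} and
\cite[Section 7.1]{DG}, and \cite{EJV} for a more recent version of the
principle. For Gaussian fields, a proof of the stable convergence by time
change is given in \cite{PTwi}.

Two ideas in our Lemma \ref{L:main} come from the classical argument:
division by a conditional mean, and separate treatment of the case where that
mean is small. Indeed, unrolling the induction gives a stopping argument at
the random level $|z|/2$. Approximating a random limit by its conditional
expectations, as we do in Section 4, is also a standard device in stable
limit theory. Our contribution is to put the principle in a weighted form that
serves as its own induction hypothesis, and to apply it to one integral at a
time. The independent copy, the tangent arrays, the stopped arrays and Xue's
theorem then all become unnecessary. The only martingale result that we use
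is L\'{e}vy's upward theorem.

\bigskip

Section 2 contains the discrete inequality. In Section 3 we construct the
integral, so that no lemma of \cite{PT} has to be assumed, and prove
(\ref{intro}). The theorem is stated and proved in Section 4. Section 5, which
is not needed for that proof, relaxes two of the assumptions.

\section{The principle of conditioning as an inequality}

We work on one probability space $(\Omega,\F,\PP)$, and all $\sigma$-fields
are completed. The symbol $\inP$ denotes convergence in probability.

\bigskip

\textbf{Definition A --} Let $\mu$ be a random probability measure on $\R$,
and let $\phi(\lambda)=\int e^{i\lambda x}\mu(dx)$ be its random Fourier
transform. We denote the class of such transforms by $\widehat{\mathbf{M}}$.
We write $\phi\in\widehat{\mathbf{M}}_0$ if, almost surely, $\phi$ has no real
zero. Given a $\sigma$-field $\U\subseteq\F$, real random variables $S_n$
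\textit{converge $\U$-stably} to the mixture $\E\mu$, in symbols
$S_n\rightarrow_{(s,\U)}\E\mu$, if
\[
\E[We^{i\lambda S_n}]\rightarrow\E[W\phi(\lambda)]
\]
for all $\lambda\in\R$ and all bounded $\U$-measurable $W$.

\bigskip

The following lemma replaces the principle of conditioning.

\begin{lemma}
\label{L:main}Let $\G_0\subseteq\cdots\subseteq\G_N$ be $\sigma$-fields, and
write $\E_k=\E[\,\cdot\mid\G_k]$. For $1\leq k\leq N$, let $\zeta_k$ be a
complex $\G_k$-measurable random variable with $|\zeta_k|\leq1$, and set
\[
a_k\triangleq\E_{k-1}\zeta_k,\qquad Z\triangleq\zeta_1\cdots\zeta_N,\qquad
A\triangleq a_1\cdots a_N.
\]
Then, for every complex $\G_0$-measurable $z$ with $|z|\leq2$,
\begin{equation}
|z|\,|\E_0Z-z|\leq6\,\E_0|A-z|\qquad\text{a.s.}  \label{key}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=0$, then $Z=A=1$ and (\ref{key}) is clear. Let
$N\geq1$, and consider the event $B=\{|z|<2|a_1|\}\in\G_0$.

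Outside $B$ we have $|A|\leq|a_1|\leq|z|/2$. Hence the right side of
(\ref{key}) is at least $3|z|$, while the left side is at most $3|z|$.

Put $w=z/a_1$ on $B$ and $w=0$ elsewhere, so that $w$ is $\G_0$-measurable and
$|w|\leq2$. Let $Z'=\zeta_2\cdots\zeta_N$ and $A'=a_2\cdots a_N$. On $B$ we
have $z=a_1w=\E_0[\zeta_1w]$, and so $\E_0Z-z=\E_0[\zeta_1(\E_1Z'-w)]$. The
induction hypothesis for $\G_1\subseteq\cdots\subseteq\G_N$ now gives, on $B$,
\[
|z|\,|\E_0Z-z|\leq|a_1|\,\E_0\big[|w|\,|\E_1Z'-w|\big]
\leq6\,|a_1|\,\E_0|A'-w|=6\,\E_0|A-z|,
\]
as required.
\end{proof}

\textbf{Example --} The weight $|z|$ has the right order near zero. Let $N=2$,
let $\G_0$ be trivial, and let $\zeta_1=\zeta_2$ be a random sign with mean
$z\in(0,1)$. Then $Z=1$ and $A=z\zeta_1$, so that $|\E Z-z|=1-z$ whereas
$\E|A-z|=z(1-z)$.

\section{General framework and the inequality for integrals}

The setting is that of \cite[Section 3]{PT}, which builds on the Gaussian
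theory of \cite{Wu} and \cite{UZ}. Let $\HH$ be a real separable Hilbert space,
with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let
$X=\{X(h):h\in\HH\}$ be a family of centered real random variables with
$\E[X(g)X(h)]=(g,h)$. In particular, $h\mapsto X(h)$ is a linear map into
$L^2(\PP)$.

\bigskip

\textbf{Definition B --} The class $\mathcal{R}_X(\HH)$ consists of the
families $\pi=\{\pi_t:t\in[0,1]\}$ of orthogonal projections such that:

\begin{description}
\item[(B-i)] $\pi_0=0$, $\pi_1$ is the identity, the spaces $\pi_t\HH$ increase
with $t$, and $t\mapsto\pi_th$ is continuous for each $h$;

\item[(B-ii)] for every partition $0=s_0<\cdots<s_N=1$ and all
$h_1,\dots,h_N\in\HH$, the variables $X(\Delta_kh_k)$, $1\leq k\leq N$, are
independent, where $\Delta_k\triangleq\pi_{s_k}-\pi_{s_{k-1}}$.
\end{description}

Fix such a $\pi$, and put
$\F_t=\F_t^\pi(X)\triangleq\sigma\{X(\pi_th):h\in\HH\}$. The Hilbert space
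$L_\pi^2=L_\pi^2(\HH,X)$ of \textit{adapted integrands} consists of the
$\HH$-valued random variables $u$ such that
$\|u\|_2\triangleq(\E\|u\|^2)^{1/2}$ is finite and $(u,\pi_th)$ is
$\F_t$-measurable for all $t$ and $h$.

\bigskip

Set $\chi(h)\triangleq\E[e^{iX(h)}]$. The inequality
$|e^{ix}-e^{iy}|\leq|x-y|$ and (B-ii) give
\begin{equation}
|\chi(g)-\chi(h)|\leq\|g-h\|,\qquad\chi(h)=\prod_{k=1}^N\chi(\Delta_kh).
\label{chi}
\end{equation}
For random $u$, the symbol $\chi(u)$ means the random variable
$\omega\mapsto\chi(u(\omega))$.

\bigskip

We now recall how the integral is built. By a \textit{block} on $(s,t]$ we mean
a finite sum $b=\sum_jF_jg_j$, where $g_j\in(\pi_t-\pi_s)\HH$ and the $F_j$ are
real, square integrable and $\F_s$-measurable. Its integral is
$J(b)\triangleq\sum_jF_jX(g_j)$. By linearity and (B-ii), every linear
combination of the $X(g_j)$ is independent of every linear combination of
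variables $X(\pi_sh)$. Joint characteristic functions therefore factorize, and
the vector $(X(g_j))_j$ is independent of $\F_s$. Consequently, given $\F_s$,
the variable $J(b)$ has the law of $X(h)$ with $h=b(\omega)$. In particular,
\begin{equation}
\E[J(b)\mid\F_s]=0,\qquad\E[J(b)^2\mid\F_s]=\|b\|^2,\qquad
\E[e^{iJ(b)}\mid\F_s]=\chi(b).  \label{block}
\end{equation}

A finite sum $u$ of blocks is called \textit{elementary}, and $J(u)$ is the sum
of their integrals. By splitting the blocks along a common partition, which
may include any prescribed point, we can write $u=\sum_kb_k$ and
$J(u)=\sum_kJ(b_k)$, where $b_k=\Delta_ku$ is a block on $(s_{k-1},s_k]$. As
$J(b_k)$ is $\F_{s_k}$-measurable, the first two identities in (\ref{block})
give $\E[J(u)^2]=\|u\|_2^2$. Applied to the difference of two representations,
this also shows that $J(u)$ is well defined.

The next fact is \cite[Lemma 3]{PT}, after \cite[Lemma 2.2]{UZ}. We follow the
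same orthogonality argument, with a direct estimate in place of the theorem on
continuous martingales of bounded variation.

\begin{lemma}
\label{L:dense}Elementary integrands are dense in $L_\pi^2$.
\end{lemma}

\begin{proof}
Let $u\in L_\pi^2$ be orthogonal to all blocks. Fix $h\in\HH$ and a partition,
and put $d_k=(u,\Delta_kh)=(\Delta_ku,\Delta_kh)$. For $j<k$, the integrand
$d_j\Delta_kh$ is a block, so $\E[d_jd_k]=0$. Hence
\[
\E[(u,h)^2]=\sum_k\E[d_k^2]\leq\|u\|_2^2\,\max_k\|\Delta_kh\|^2.
\]
The maximum tends to zero with the mesh, because $t\mapsto\pi_th$ is uniformly
continuous. Since $\HH$ is separable, $u=0$.
\end{proof}

Thus $J$ extends uniquely to a linear isometry
$J=J_X^\pi:L_\pi^2\rightarrow L^2(\PP)$. This is the generalized stochastic
integral of \cite{PT}.

\begin{proposition}
\label{P:int}Let $u\in L_\pi^2$ and $t\in[0,1]$, and let $z$ be a complex
$\F_t$-measurable random variable with $|z|\leq1$. Then
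\begin{equation}
\E\Big[|z|\,\big|\E[e^{iJ(u)}\mid\F_t]-z\big|\Big]
\leq6\,\E|\chi(u)-z|+7\,\|\pi_tu\|_2.  \label{int}
\end{equation}
\end{proposition}

\begin{proof}
By the isometry and (\ref{chi}), the maps $u\mapsto e^{iJ(u)}$ and
$u\mapsto\chi(u)$ are $1$-Lipschitz from $L_\pi^2$ to $L^1(\PP)$. By Lemma
\ref{L:dense}, we may therefore assume that $u=b_1+\cdots+b_N$ is elementary,
with $t=s_r$ a point of the partition. Let $v=u-\pi_tu=\sum_{k>r}b_k$. Apply
Lemma \ref{L:main} to $\F_{s_r}\subseteq\cdots\subseteq\F_{s_N}$ and to the
variables $e^{iJ(b_k)}$, $k>r$. Here $Z=e^{iJ(v)}$, while (\ref{block}) and
(\ref{chi}) give $A=\prod_{k>r}\chi(b_k)=\chi(v)$. Taking expectations in
(\ref{key}), we obtain (\ref{intro}) for $v$. Replacing $v$ by $u$ changes the
left side of (\ref{intro}) by at most $\|\pi_tu\|_2$, and the right side by at
most $6\|\pi_tu\|_2$.
\end{proof}

\section{Stable convergence}

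For each $n\geq1$, let $X_n$ be a field as in Section 3 over a real separable
Hilbert space $\HH_n$, and let $\pi^{(n)}\in\mathcal{R}_{X_n}(\HH_n)$. We write
$\F_t^n$, $J_n$ and $\chi_n$ for the corresponding filtration, integral and
characteristic functional.

\begin{theorem}[Peccati and Taqqu]
\label{T:main}Let $u_n\in L_{\pi^{(n)}}^2(\HH_n,X_n)$, $n\geq1$. Assume that
the times $t_n\in[0,1]$ and the $\sigma$-fields $\U_n$ satisfy
\begin{equation}
\E\|\pi_{t_n}^{(n)}u_n\|^2\rightarrow0  \label{negl}
\end{equation}
and
\begin{equation}
\U_n\subseteq\U_{n+1}\cap\F_{t_n}^n,\qquad n\geq1.  \label{nest}
\end{equation}
Let $\phi\in\widehat{\mathbf{M}}_0$ be the Fourier transform of a random
probability $\mu$. Assume that, for every $\lambda\in\R$, the variable
$\phi(\lambda)$ is measurable with respect to $\U^\ast\triangleq\vee_n\U_n$,
and that
\begin{equation}
\chi_n(\lambda u_n)\inP\phi(\lambda).  \label{hyp}
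\end{equation}
Then
\begin{equation}
\E[e^{i\lambda J_n(u_n)}\mid\F_{t_n}^n]\inP\phi(\lambda)\qquad
\text{for every }\lambda\in\R,  \label{c1}
\end{equation}
and
\begin{equation}
J_n(u_n)\rightarrow_{(s,\U^\ast)}\E\mu.  \label{c2}
\end{equation}
\end{theorem}

\textbf{Remark --} This is exactly \cite[Theorem 7]{PT}. There the left side of
(\ref{hyp}) is written $\exp[\psi_{\HH_n}(u_n;\lambda)]$, where
$\psi_{\HH}(h;\lambda)$ is the L\'{e}vy-Khinchine exponent of $X(h)$. By
definition, $\exp[\psi_{\HH}(h;\lambda)]=\chi(\lambda h)$. The statement in
\cite{PT} also recalls the identity
$\chi(\lambda u)=\E[e^{i\lambda\widetilde{J}(u)}\mid\sigma(X)]$, where
$\widetilde{J}$ is the isometry obtained by integrating against an independent
copy of $X$. This identity holds for elementary $u$ by independence, and in
general by Lipschitz continuity. We shall not use it.

\bigskip

\begin{proof}[Proof of Theorem \ref{T:main}]
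Recall L\'{e}vy's upward theorem: since $\U_n$ increases to $\U^\ast$, every
bounded $\U^\ast$-measurable $W$ satisfies $\E[W\mid\U_n]\rightarrow W$ a.s.\
and in $L^1$. Fix $\lambda$, and set
\[
Y_n\triangleq\E[e^{i\lambda J_n(u_n)}\mid\F_{t_n}^n],\qquad
z_n\triangleq\E[\phi(\lambda)\mid\U_n].
\]
Then $|z_n|\leq1$, $z_n\rightarrow\phi(\lambda)$ a.s., and $z_n$ is
$\F_{t_n}^n$-measurable by (\ref{nest}). Proposition \ref{P:int}, applied to
$\lambda u_n$, gives
\begin{equation}
\E\big[|z_n|\,|Y_n-z_n|\big]\leq6\,\E|\chi_n(\lambda u_n)-z_n|
+7\,|\lambda|\,\|\pi_{t_n}^{(n)}u_n\|_2.  \label{bound}
\end{equation}
The right side tends to zero by (\ref{negl}), (\ref{hyp}) and bounded
convergence. Since $z_n\rightarrow\phi(\lambda)\neq0$ a.s., it follows that
$Y_n\inP\phi(\lambda)$, which is (\ref{c1}).

Now let $W$ be bounded and $\U^\ast$-measurable. The variable
$W_n=\E[W\mid\U_n]$ is $\F_{t_n}^n$-measurable, so
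\[
\E[We^{i\lambda J_n(u_n)}]=\E[W_nY_n]+\E[(W-W_n)e^{i\lambda J_n(u_n)}]
\rightarrow\E[W\phi(\lambda)].
\]
This proves (\ref{c2}).
\end{proof}

\textbf{Remark --} The proof is quantitative. Since
$|\phi(\lambda)|\,|Y_n-\phi(\lambda)|\leq|z_n|\,|Y_n-z_n|+3|z_n-\phi(\lambda)|$,
relation (\ref{bound}) yields, for every $n$,
\begin{align*}
\E\big[|\phi(\lambda)|\,|Y_n-\phi(\lambda)|\big]
&\leq6\,\E|\chi_n(\lambda u_n)-\phi(\lambda)|
+7\,|\lambda|\,\|\pi_{t_n}^{(n)}u_n\|_2\\
&\quad+9\,\E\big|\phi(\lambda)-\E[\phi(\lambda)\mid\U_n]\big|.
\end{align*}

\section{Weaker assumptions and Gaussian fields}

It is noted after \cite[Theorem 7]{PT} that $\phi$ cannot vanish if, along a
subsequence, (\ref{hyp}) holds almost surely for all $\lambda$ at once. No such
extra condition is needed. Moreover, (\ref{negl}) is only needed in
probability.

\begin{proposition}
\label{P:weak}Theorem \ref{T:main} remains true if
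$\phi\in\widehat{\mathbf{M}}_0$ is replaced by $\phi\in\widehat{\mathbf{M}}$,
and (\ref{negl}) by $\|\pi_{t_n}^{(n)}u_n\|\inP0$.
\end{proposition}

\begin{proof}
A process that starts at zero, has independent increments and is continuous in
probability has infinitely divisible marginals \cite[Theorem 9.1]{Sato}. This
applies to $t\mapsto X_n(\pi_t^{(n)}h)$. By the L\'{e}vy-Khinchine formula
\cite[Theorem 8.1]{Sato}, there are thus $c\geq0$ and a positive measure $\nu$,
depending on $n$ and $h$, such that
\[
-\log|\chi_n(\lambda h)|=c\lambda^2+\int_{\R}(1-\cos\lambda x)\,\nu(dx).
\]
As $1-\cos2x\leq4(1-\cos x)$, we get the classical bound
$|\chi_n(2h)|\geq|\chi_n(h)|^4$. By (\ref{hyp}), almost surely
$|\phi(2\lambda)|\geq|\phi(\lambda)|^4$ for all rational $\lambda$, and hence,
by continuity, for all real $\lambda$. A zero of $\phi$ at $\lambda$ would then
force zeros at all the points $2^{-k}\lambda$, contradicting $\phi(0)=1$. So
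$\phi\in\widehat{\mathbf{M}}_0$.

Next put $p_n=\pi_{t_n}^{(n)}u_n$ and $v_n=u_n-p_n$. Both are adapted, and
$\pi_{t_n}^{(n)}v_n=0$. By (\ref{chi}), $\chi_n(\lambda p_n)\inP1$ and
$\chi_n(\lambda v_n)\inP\phi(\lambda)$. Hence Theorem \ref{T:main} applies to
$v_n$. Proposition \ref{P:int}, with $t=0$ and $z=1$, gives
\[
\E\big|e^{i\lambda J_n(u_n)}-e^{i\lambda J_n(v_n)}\big|^2
=2\operatorname{Re}\big(1-\E[e^{i\lambda J_n(p_n)}]\big)
\leq12\,\E|\chi_n(\lambda p_n)-1|\rightarrow0.
\]
Therefore (\ref{c1}) and (\ref{c2}) pass from $v_n$ to $u_n$.
\end{proof}

\textbf{Example --} Let the $X_n$ be Gaussian, so that
$\chi_n(h)=\exp(-\|h\|^2/2)$. Assume (\ref{nest}), and suppose that
$\|\pi_{t_n}^{(n)}u_n\|\inP0$ and $\|u_n\|^2\inP V$, where $V$ is finite and
$\U^\ast$-measurable. By Proposition \ref{P:weak}, relations (\ref{c1}) and
(\ref{c2}) hold with $\phi(\lambda)=\exp(-\lambda^2V/2)$. On adapted
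integrands, $J_n$ coincides with the Skorohod integral \cite[Lemme 1]{Wu}. We
thus recover \cite[Theorem 22]{PT}, in which the initial part of $u_n$ is
assumed to be negligible in probability only.

\begin{thebibliography}{99}

\bibitem{DG} V.H. de la Pe\~{n}a and E. Gin\'{e} (1999). \textit{Decoupling:
From Dependence to Independence}. Springer, New York.

\bibitem{EJV} M. El Machkouri, A. Jakubowski and D. Voln\'{y} (2018). Stable
limits for Markov chains via the Principle of Conditioning. arXiv:1808.04329.

\bibitem{JKM} J. Jacod, A. K\l opotowski and J. M\'{e}min (1982).
Th\'{e}or\`{e}me de la limite centrale et convergence fonctionnelle vers un
processus \`{a} accroissements ind\'{e}pendants: la m\'{e}thode des
martingales. \textit{Annales de l'Institut H. Poincar\'{e} B} \textbf{18},
1--45.

\bibitem{Jak} A. Jakubowski (1986). Principle of conditioning in limit theorems
for sums of random variables. \textit{The Annals of Probability} \textbf{14},
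902--915.

\bibitem{KW} S. Kwapie\'{n} and W.A. Woyczy\'{n}ski (1992). \textit{Random
Series and Stochastic Integrals: Single and Multiple}. Birkh\"{a}user, Boston.

\bibitem{PT} G. Peccati and M.S. Taqqu (2006). Stable convergence of
generalized stochastic integrals and the principle of conditioning: $L^2$
theory. arXiv:math/0604527.

\bibitem{PTwi} G. Peccati and M.S. Taqqu (2006). Stable convergence of multiple
Wiener-It\^{o} integrals. arXiv:math/0604530.

\bibitem{PTejp} G. Peccati and M.S. Taqqu (2007). Stable convergence of
generalized $L^2$ stochastic integrals and the principle of conditioning.
\textit{Electronic Journal of Probability} \textbf{12}, 447--480.

\bibitem{Sato} K.-I. Sato (1999). \textit{L\'{e}vy Processes and Infinitely
Divisible Distributions}. Cambridge University Press.

\bibitem{UZ} A.S. \"{U}st\"{u}nel and M. Zakai (1997). The construction of
filtrations on abstract Wiener space. \textit{Journal of Functional Analysis}
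\textbf{143}, 10--32.

\bibitem{Wu} L. Wu (1990). Un traitement unifi\'{e} de la repr\'{e}sentation
des fonctionnelles de Wiener. \textit{S\'{e}minaire de Probabilit\'{e}s XXIV},
Lecture Notes in Mathematics \textbf{1426}, Springer, 166--187.

\bibitem{Xue} X.-H. Xue (1991). On the principle of conditioning and
convergence to mixtures of distributions for sums of dependent random
variables. \textit{Stochastic Processes and their Applications} \textbf{37},
175--186.

\end{thebibliography}

\end{document}
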